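\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Robust Regression and Lasso,\\ One Feature at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Caramanis and Mannor showed that protecting a linear regression
against a bounded disturbance of each feature amounts to adding a
weighted $\ell^1$ penalty to the norm of the residual. A simpler proof
is given here, valid for every norm and all nonnegative weights. With
one feature, the theorem only locates the point of a ball farthest from
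the origin. The general case is that fact applied repeatedly. No
worst-case matrix is constructed, and neither duality nor a formula for
sums of balls is used.

The passage from one feature to many uses no property of the loss. It
therefore also gives a converse: if independent disturbances from
symmetric convex sets act as a penalty on any loss, that penalty is a
weighted $\ell^1$ penalty.
\end{abstract}

\section{Introduction}

This paper concerns linear regression with an uncertain data matrix.
Given $A\in\R^{n\times m}$, whose columns are the features, and a target
$\bb\in\R^n$, one seeks weights $\bx$ that keep the residual
$\bb-A\bx$ small even after an adversary has altered $A$.

Such problems often reduce to regularization. El Ghaoui and Lebret
\cite{EL97} obtained a Tikhonov-type problem from a bound on the
Frobenius norm of the disturbance. The main theorem of Xu, Caramanis and
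Mannor \cite[Theorem~1]{XCM} states that separate bounds on the columns
produce an $\ell^1$ penalty. This yields Lasso \cite{Tib96}, in the form
now called square-root Lasso \cite{BCW11}. The theorem has been extended
to group and fused Lasso \cite{YX13} and to induced-norm uncertainty sets
\cite{BC18}. A recent textbook account is \cite[Theorem~5.25]{Lu26}.

The proofs in \cite{XCM,BC18} treat all columns together. They bound the
worst-case residual from above, then build a disturbance matrix, check
that it is admissible, and show that it meets the bound. We observe that
this work is needed only for a single column. The most that one column
can add to the norm of the residual does not depend on the residual, so
the columns can be eliminated one after another.

The contributions and the plan of the paper are as follows.
\begin{itemize}
\item Section~\ref{sec.main} proves the theorem, together with its
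version for arbitrary norms \cite[Theorem~3]{XCM}, and compares the
proof with the others known to us.
\item Section~\ref{sec.general} applies the same elimination to
arbitrary losses and to coupled uncertainty sets. These consequences are
not needed for the main theorem.
\end{itemize}

{\bf Notation}. Vectors are in boldface, $\mathbf{e}_i$ is the $i$th
coordinate vector, and $|\bx|$ is the vector with entries $|x_i|$. The
disturbance $\Delta A$ has columns $\bd_1,\dots,\bd_m$, so that
$\Delta A\,\bx=\sum_i x_i\bd_i$. Throughout, $n\geq1$ and $\|\cdot\|$ is
an arbitrary norm on $\R^n$. Theorem numbers in \cite{XCM} and
\cite{BC18} refer to the arXiv versions.

\section{Robust Regression with Feature-wise Disturbance}\label{sec.main}

We first state and prove the equivalence, and then identify the steps of
earlier proofs that have been removed.

\subsection{Formulation}

Fix $c_1,\dots,c_m\geq0$. The problem under study is
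\begin{equation}\label{equ.robust}
\min_{\bx\in\R^m}\Big\{\max_{\Delta A\in\mathcal{U}}
\|\bb-(A+\Delta A)\bx\|\Big\},
\end{equation}
with the feature-wise uncoupled uncertainty set
\[
\mathcal{U}\triangleq\big\{(\bd_1,\dots,\bd_m)\ \big|\
\|\bd_i\|\leq c_i,\ i=1,\dots,m\big\}.
\]

\begin{theorem}[Xu, Caramanis and Mannor]\label{thm.main}
For every $\bx\in\R^m$,
\begin{equation}\label{equ.main}
\max_{\Delta A\in\mathcal{U}}\|\bb-(A+\Delta A)\bx\|
=\|\bb-A\bx\|+\sum_{i=1}^m c_i|x_i|.
\end{equation}
Thus Problem~(\ref{equ.robust}) and the $\ell^1$ regularized problem of
minimizing the right side have the same value and the same solutions.
\end{theorem}

\begin{IEEEproof}
For $\bv\in\R^n$, $t\in\R$ and $c\geq0$,
\begin{equation}\label{equ.one}
\max_{\|\bd\|\leq c}\|\bv-t\bd\|=\|\bv\|+c|t|.
\end{equation}
Indeed, ``$\leq$'' is the triangle inequality, and if $\bv=\|\bv\|\bu$
with $\|\bu\|=1$, then one of $\bd=\pm c\bu$ gives equality.

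Put $\br=\bb-A\bx$, and let $W_k$ be the maximum of
$\|\br-\sum_{i\leq k}x_i\bd_i\|$ over admissible $\bd_1,\dots,\bd_k$.
Maximizing over $\bd_k$ first, by (\ref{equ.one}),
\begin{equation}\label{equ.step}
W_k=\max_{\bd_1,\dots,\bd_{k-1}}
\Big\{\Big\|\br-\sum_{i<k}x_i\bd_i\Big\|+c_k|x_k|\Big\}
=W_{k-1}+c_k|x_k|.
\end{equation}
Since $W_0=\|\br\|$, we get $W_m=\|\br\|+\sum_i c_i|x_i|$, which is
(\ref{equ.main}).
\end{IEEEproof}

The proof includes $\bv=\mathbf{0}$, where any unit vector serves as
$\bu$, as well as $c_i=0$ and $x_i=0$. The Euclidean norm gives
\cite[Theorem~1]{XCM}, and equal bounds $c_i$ then give square-root
Lasso.

\subsection{Comparison with Earlier Proofs}

Identity~(\ref{equ.one}) is the case $m=1$ of (\ref{equ.main}), so every
proof of (\ref{equ.main}) establishes it. The proof above adds only that
a maximum over a product set can be taken one variable at a time. Each
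of the other arguments known to us needs more.

\begin{itemize}
\item {\em A worst-case matrix.} The proof in \cite{XCM} applies the
triangle inequality to $m+1$ terms. It then assembles a matrix from a
common direction and the signs of all the $x_i$, verifies that this
matrix lies in $\mathcal{U}$, and computes its residual. In
(\ref{equ.step}) there is no matrix and no common direction, and
equality is preserved at each step.

\item {\em Induced norms.} The proof of \cite[Theorem~1]{BC18} builds a
rank-one matrix from a maximizer in the dual norm, in two cases. To
deduce (\ref{equ.main}) one must also identify $\mathcal{U}$ with an
induced-norm ball. That theorem covers other penalties, but requires the
penalty to be a norm, which here means that all $c_i>0$.

\item {\em Sums of balls.} Viewing column-wise uncertainty as a sum of
sets goes back to Soyster \cite{Soy73}. One can show that
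$\{\Delta A\,\bx\mid\Delta A\in\mathcal{U}\}$ is the ball of radius
$\sum_i c_i|x_i|$, by induction and convexity (compare
\cite[Theorem~3.2]{Roc70}), and then apply (\ref{equ.one}). Our proof
omits the lemma on sums of balls.

\item {\em Duality.} Following the standard route to robust counterparts
\cite{BEN09}, one can write $\|\bv\|=\max_{\|\by\|_*=1}\by^\top\bv$,
exchange the two maxima, separate the columns, and evaluate the
resulting linear maximizations. This is also brief, but it rests on the
duality theorem for norms, or on Cauchy--Schwarz and its equality case
for $\ell^2$. Our proof uses only the axioms of a norm.
\end{itemize}

The two ideas behind (\ref{equ.one}), the triangle inequality and an
aligned disturbance, are those of \cite{EL97,XCM}. Eliminating variables
in turn is the usual device of dynamic programming. Our contribution is
only to combine them so that the geometry is done for one vector. The
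original proof is already short and the saving is correspondingly
modest. Against the last two arguments, it lies in the number of
ingredients rather than of lines. We have not seen this reduction in
print, although it is elementary enough to have been noticed before.

\section{General Uncertainty Sets}\label{sec.general}

We now relax the setting in two ways: (a) to arbitrary losses and column
sets, and (b) to bounds that couple the features.

Let $g:\R^n\to\R$ be any function, and let
$D_1,\dots,D_m\subseteq\R^n$ be nonempty. Call $h:\R^m\to\R$ a
{\em penalty} for these data if
\begin{equation}\label{equ.penalty}
\sup_{\bd_1\in D_1,\dots,\bd_m\in D_m}
g\Big(\br-\sum_{i=1}^m x_i\bd_i\Big)=g(\br)+h(\bx)
\quad\mbox{for all }\br\in\R^n,\ \bx\in\R^m.
\end{equation}
Bertsimas and Copenhaver \cite{BC18} study when such an identity holds
for seminorm losses. For uncoupled sets and any loss, the question
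reduces to a single feature.

\begin{theorem}\label{thm.general}
A penalty exists if and only if there are functions $h_i:\R\to\R$,
$i=1,\dots,m$, with
\begin{equation}\label{equ.oneg}
\sup_{\bd\in D_i}g(\bv-t\bd)=g(\bv)+h_i(t)
\quad\mbox{for all }\bv\in\R^n,\ t\in\R.
\end{equation}
In that case $h(\bx)=\sum_i h_i(x_i)$. If moreover each $D_i$ is convex
and $D_i=-D_i$, then $h(\bx)=\sum_i c_i|x_i|$ with $c_i=h_i(1)\geq0$.
\end{theorem}

\begin{IEEEproof}
Taking $\bx=t\mathbf{e}_i$ in (\ref{equ.penalty}) gives
(\ref{equ.oneg}). Conversely, assume (\ref{equ.oneg}), and define $W_k$
as before, with $g$ in place of the norm and suprema over the $D_i$.
Eliminating $\bd_k$ gives $W_k=W_{k-1}+h_k(x_k)$. Hence
$W_m=g(\br)+\sum_i h_i(x_i)$.

Suppose now that $D_i$ is convex and symmetric. Then $h_i$ is even, and
$h_i\geq0$ because $\mathbf{0}\in D_i$. For $s,t\geq0$, convexity gives
$(s+t)D_i=sD_i+tD_i$, so two applications of (\ref{equ.oneg}) yield
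$h_i(s+t)=h_i(s)+h_i(t)$. Thus $h_i$ is nondecreasing on $[0,\infty)$
and equals $t\,h_i(1)$ at rational $t\geq0$. It follows that
$h_i(t)=h_i(1)|t|$ for all real $t$.
\end{IEEEproof}

For example, let $g(\bv)$ be the $k$th smallest of $|v_1|,\dots,|v_n|$,
as in least median regression \cite{Rou84}, and let
$D_i=[-c_i,c_i]^n$. The disturbance $-t\bd$ raises each $|v_j|$ by at
most $c_i|t|$, and it can raise all of them by that amount at once. So
(\ref{equ.oneg}) holds with $h_i(t)=c_i|t|$, and the $\ell^1$ penalty
appears again. For $k<n$ this loss is not convex and violates the
triangle inequality.

Finally, we return to a norm loss and let the sizes of the disturbances
obey a joint constraint.

\begin{corollary}\label{cor.coupled}
Let $\mathcal{Z}\subseteq\R^m_+$ be nonempty, and let $\mathcal{U}'$
consist of the matrices with
$(\|\bd_1\|,\dots,\|\bd_m\|)\in\mathcal{Z}$. Then for every $\bx$,
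\[
\sup_{\Delta A\in\mathcal{U}'}\|\bb-(A+\Delta A)\bx\|
=\|\bb-A\bx\|+\sup_{\bc\in\mathcal{Z}}\bc^\top|\bx|.
\]
\end{corollary}

\begin{IEEEproof}
The maximum in (\ref{equ.one}) is attained with $\|\bd\|=c$. Hence
(\ref{equ.step}) and (\ref{equ.main}) remain true under the constraints
$\|\bd_i\|=c_i$. Take the supremum over $\bc\in\mathcal{Z}$.
\end{IEEEproof}

This is the identity to which Lagrange duality is applied in the proof
of \cite[Theorem~4]{XCM}. For the Euclidean norm and
$\mathcal{Z}=\{\bc\geq\mathbf{0}\mid\|\bc\|_2\leq l\}$, the set
$\mathcal{U}'$ is a Frobenius ball and the penalty is $l\|\bx\|_2$, as in
\cite{EL97} when only $A$ is disturbed.

\section{Conclusion}

The equivalence between feature-wise robust regression and Lasso is its
own one-feature case, used $m$ times. The argument also accounts for the
form of the regularizer. The penalty is a sum because the features are
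disturbed independently, and each term is a multiple of $|x_i|$ because
each feature's uncertainty set is convex and symmetric.

\end{document}
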